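# Beurling Zeta Functions, Functional Equations, and the Riemann Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct discrete generalised prime systems whose zeta functions have a self-dual functional equation and satisfy the Riemann Hypothesis. In one family the integers have positive density, the only pole is at $s=1$, and the gamma factor is a very lacunary infinite product of $\Gamma$-functions. In another the gamma factor is any classical one of degree greater than $48$ and large conductor, and the Euler product has any prescribed abscissa in $(\frac23,1)$. In both families every non-trivial zero is simple and lies on $\Re s=\frac12$. The constructions rest on a general criterion: a one-sided bound for $\zeta'/\zeta$ is necessary for these properties, and with a logarithmic margin it becomes sufficient once a thin set of primes is changed. In particular, every $[\alpha,\beta]$-system with $\beta<\alpha$ is a thin modification of a system with a functional equation and with all non-trivial zeros on $\Re s=\alpha$.

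## §1. Introduction

### 1.1 Generalised primes and functional equations

A *g-prime system* $\mathcal P$ is a real sequence $1<p_1\le p_2\le\cdots$ tending to infinity. Its finite products, counted with multiplicity, are the *g-integers* $\mathcal N$. We write $N(x)$ for the number of g-integers up to $x$, and put
$$\zeta_{\mathcal P}(s)=\prod_{p\in\mathcal P}\frac1{1-p^{-s}},\qquad \phi_{\mathcal P}(s)=-\frac{\zeta_{\mathcal P}'(s)}{\zeta_{\mathcal P}(s)},\qquad \psi(x)=\sum_{p^k\le x}\log p .$$
Throughout,
$$s=\sigma+it,\qquad L=L(s)=16+\log(1+|s|).$$

Hilberdink and Lapidus [12, §3.2] asked when such zeta functions satisfy a functional equation, the completing factor being the Mellin transform of a suitable kernel. We give a criterion for this which also locates the zeros.

By a *gamma factor* we mean a function $G$ such that $1/G$ is entire and real on $\mathbb R$, $G$ has no poles in $\sigma\ge\frac12$, and $G'/G=O(L\log L)$ there. The *classical* gamma factors are the finite products $\prod_i\Gamma(\lambda_is+\mu_i)$ with $\lambda_i>0$ and $\mu_i\geq0$. Such a factor has *degree* $d=2\sum\lambda_i$, and
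$$\frac{G'}{G}(s)=\frac d2L+O(1)\qquad(\sigma\ge\tfrac12).\tag{1.1}$$

**Definition.** Let $\zeta_{\mathcal P}$ have abscissa of convergence $a\in(\frac12,1]$. We call $\mathcal P$ a *Riemann system for $G$* if
$$\xi(s)=(s-a)(s-1+a)\,G(s)\,\zeta_{\mathcal P}(s)$$
extends to an entire function of order one, satisfies $\xi(s)=\xi(1-s)$, and has all its zeros on $\sigma=\frac12$. The zeros of $\xi$ are the *non-trivial* zeros of $\zeta_{\mathcal P}$.

The paper is arranged as follows. In §2 we show how to add and remove g-primes while controlling $\phi$ on the critical line.

In §3 we prove the criterion (Theorem 3.1). It yields Riemann systems of any abscissa $a\in(\frac23,1)$ for $Q^sG(s)$, where $G$ is any classical factor of degree $d>48$ and $Q$ is large (Theorem 3.2). It also applies to every well-behaved system whose integers are more regular than its primes (Theorem 3.3).

In §4 we treat the critical case $a=1$. Theorem 4.2 gives Riemann systems with
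$$\psi(x)=x+O(x^{1/2+\varepsilon}),\qquad N(x)=\rho x+O(x^{1/2+\varepsilon}),$$
whose gamma factor is the Mellin transform of a positive, rapidly decreasing kernel. They have $O(T\log T\sqrt{\log\log T})$ non-trivial zeros up to height $T$.

All these theorems are unconditional. We do not obtain $a=1$ together with a classical gamma factor; the gap is the factor $\sqrt{\log\log T}$. We neither use nor prove anything about the zeros of Riemann's own zeta function.

### 1.2 Summary of related results

Following [12], for $0\le\alpha,\beta<1$ an *$[\alpha,\beta]$-system* is one for which $\alpha$ and $\beta$ are the least exponents with $\psi(x)=x+O(x^{\alpha+\varepsilon})$ and $N(x)=\rho x+O(x^{\beta+\varepsilon})$ for all $\varepsilon>0$, where $\rho>0$.

* Beurling ([2], 1937) introduced g-prime systems. The familiar systems with a functional equation are arithmetic. Curves over finite fields give examples satisfying the Riemann Hypothesis, but their zeta functions are periodic, with infinitely many poles on $\sigma=1$.
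* Hilberdink and Lapidus ([12], 2006) showed that a functional equation is equivalent to a modular identity, as in earlier work of Bochner. They left open which systems have one.
* Hilberdink ([11], 2005) proved that $\max\{\alpha,\beta\}\ge\frac12$ for every $[\alpha,\beta]$-system.
* Zhang ([16], 2007) used the random sampling method of Diamond, Montgomery and Vorhauer [9] to construct a system with $\alpha,\beta\le\frac12$. Broucke and Vindas [7] refined the method, and Broucke, Debruyne and Révész [6] obtained all pairs with $\beta\ge\frac12$. These constructions give zero-free half-planes but no functional equation.

We know of no earlier non-arithmetic g-prime system whose zeta function has finitely many poles, a functional equation, and all non-trivial zeros on the critical line.

Several ideas below have precedents. Random sampling comes from [9, 16, 7]. The link between the Riemann Hypothesis and the positivity of $\Re\,\xi'/\xi$ is classical; see [14]. The view of primes and zeros as nodes sharing the time–frequency plane is suggested by Fourier interpolation [4, 13], and feeding back a rounding error is the principle of noise shaping [8]. The use of progressions with prime moduli in §4 is related to the thin sets of [1] and [5].

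### 1.3 Self-dual fractal membranes

The spectral partition function of the fractal membrane with lengths $1/p_j$ is $\zeta_{\mathcal P}$; see [12, §1.3]. Theorem 4.2 therefore provides a continuum of membranes whose partition functions have a self-dual functional equation and satisfy the Riemann Hypothesis. These two properties do not single out the arithmetic membranes.

## §2. Adding and removing g-primes

### 2.1 Random series

**Lemma 2.1.** *Let $f_1,f_2,\dots$ be independent random analytic functions on a domain $\Omega$. Suppose that they have mean zero and that $|f_j|\le b_j$ on $\Omega$, for constants with $\sum b_j^2\le V<\infty$. Then $F=\sum f_j$ almost surely converges locally uniformly. Moreover:*

(a) *If $\Omega$ is the disc $|s-s_0|<2r$, then*
$$\mathbb P\Big(\max_{|s-s_0|\le r}|F(s)|>x\sqrt V\Big)\le20e^{-x^2/8}.$$

(b) *If $\Omega$ is the half-plane $\sigma>\sigma_0$, and $\delta>0$, $x\ge1$, then with probability at least $1-e^{-x}$,*
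$$F(s)\ll_{\sigma_0,\delta}\sqrt{V(x+L)}\qquad\text{throughout }\sigma\ge\sigma_0+\delta .$$

*Proof.* In the Hilbert space of square-integrable analytic functions on a disc in $\Omega$, the $f_j$ have summable variances. The series therefore converges almost surely in that space, and hence locally uniformly.

Hoeffding's inequality, applied to the real and imaginary parts, gives $\mathbb P(|F(s)|>x\sqrt V)\le4e^{-x^2/4}$. Thus $\mathbb E\exp(|F(s)|^2/8V)\le5$. The function $\exp(|F|^2/8V)$ is subharmonic, so its maximum on the smaller disc is at most four times its mean on the larger. Markov's inequality gives (a).

For (b), cover $\sigma\ge\sigma_0+\delta$ by discs of radius $\delta/2$, centred at the points $s_0$ of a square grid in that half-plane. Apply (a) with $x^2$ replaced by $C(x+L(s_0))$, for large $C$, and add the probabilities. $\square$

### 2.2 Adding g-primes continuously

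We need to turn a density into a discrete set, with cancellation at every height, in such a way that the set depends continuously on the density. Fix
$$0<\theta\le\tfrac16,\qquad \tfrac12\theta<\eta<\theta,\qquad\kappa=\tfrac12+\theta.\tag{2.1}$$
Let $\mathcal Y$ be the set of real, locally Lipschitz functions $y$ on $[0,\infty)$ such that
$$|y(u)|\le\tfrac12e^{\theta u},\qquad |y'(u)|\le(2+u)e^{2\eta u}\quad\text{a.e.}$$

**Lemma 2.2.** *There exist $\delta>0$ and systems $\mathcal P_y$ $(y\in\mathcal Y)$, with $O(x^\kappa)$ g-primes up to $x$, such that*
$$E_y(s)=\phi_{\mathcal P_y}(s)-\frac1{s-\kappa}-\int_0^\infty y(u)e^{-(s-1/2)u}\,du$$
*continues analytically to $\sigma>\frac12-\delta$ and is $O(\sqrt L)$ there. The bounds are uniform in $y$. If $y_n\to y$ pointwise in $\mathcal Y$, then $E_{y_n}\to E_y$ locally uniformly.*

*Proof.* Choose $\ell\in(2\eta,2\theta)$. Then $\ell<\kappa$ and $\kappa+\ell<1$, so we may fix $\sigma_0<\frac12$ with
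$$\kappa+\ell<2\sigma_0,\qquad \ell<\sigma_0,\qquad \tfrac12+2\eta<\sigma_0+\ell.\tag{2.2}$$
Put $\delta=\frac12(\frac12-\sigma_0)$. The logarithms of the g-primes will approximate the density
$$w(u)=\frac{e^{\kappa u}+e^{u/2}y(u)}u .$$
For $u\ge1$ we have $w(u)\asymp e^{\kappa u}/u$ and $w'(u)\ll e^{(1/2+2\eta)u}$.

Let $c_j=\ell^{-1}\log j$ and $I_j=[c_j,c_{j+1}]$, so that $|I_j|\asymp1/j$. The masses $m_j=\int_{I_j}w$ are $O(j^{\kappa/\ell-1})$ and tend to infinity uniformly in $y$. From now on we consider only $j\ge j_0$, where $j_0\geq2$ is fixed so that all these masses are at least $1$. Put $F_j=\sum_{j_0\le i<j}m_i$, so that $F_{j+1}\le Cj^{\kappa/\ell}$.

Take independent random points $V_{j,k}$ $(k\ge1)$, uniform on $I_j$. Write $f(u)=ue^{-su}$, and let $\bar f_j$ be the mean of $f$ on $I_j$. Apply Lemma 2.1(b), with $x$ a large multiple of $\log j$, to each $j$ and each interval of integers $J\subset[1,Cj^{\kappa/\ell}]$. By the union bound we can fix the points $V_{j,k}$, *independently of $y$*, so that
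$$\sum_{k\in J}\big(f(V_{j,k})-\bar f_j\big)\ll|J|^{1/2}j^{-\sigma_0/\ell}(\log j)^2\sqrt L\qquad(\sigma\ge\tfrac12-\delta)\tag{2.3}$$
for all such $j$ and $J$. With $|\cdot|$ denoting length, define
$$v_k=\sum_j\big|[k-1,k]\cap[F_j,F_{j+1}]\big|\,V_{j,k},\qquad\mathcal P_y=\{e^{v_k}:k\ge1\}.$$
Each $v_k$ is a convex combination of fixed points and depends continuously on $y$.

Let $K_j=\{k:F_j<k\le F_{j+1}\}$, which has $m_j+O(1)$ members. For each $k\in K_j$ except possibly the least, $v_k=V_{j,k}$. For the least, $v_k\in I_{j-1}\cup I_j$. This gives the bound for the number of g-primes, and also
$$\sum_{k\in K_j}f(v_k)-\int_{I_j}fw
=\sum_{k\in K_j}\big(f(V_{j,k})-\bar f_j\big)+O(j^{-\sigma_0/\ell}\log j)+\int_{I_j}f\cdot\Big(\frac{m_j}{|I_j|}-w\Big).$$
The last integral is at most $|I_j|^2\sup|f|\sup|w'|$ in modulus. By (2.3), the whole expression is
$$\ll\Big(j^{(\kappa-\ell-2\sigma_0)/(2\ell)}+j^{-\sigma_0/\ell}+j^{-2+(1/2+2\eta-\sigma_0)/\ell}\Big)(\log j)^2\sqrt L .$$
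All three exponents are less than $-1$, by (2.2). The sum over $j$ is therefore analytic and $O(\sqrt L)$ for $\sigma>\frac12-\delta$.

This sum differs from $E_y$ by an integral over $[0,c_{j_0}]$ and by the contribution of the higher prime powers. Both are analytic and uniformly bounded, since $2\sigma_0>\kappa$.

Finally, let $y_n\to y$ pointwise. Dominated convergence gives $E_{y_n}(s)\to E_y(s)$ for $\sigma>1$, and Vitali's theorem extends this to $\sigma>\frac12-\delta$. $\square$

### 2.3 Removing g-primes

**Lemma 2.3.** *Let $\mathcal P$ have abscissa $a\in(\frac12,1]$. Suppose that $D(s)=\phi_{\mathcal P}(s)-\frac1{s-a}$ continues analytically to $\sigma>\frac12$, with $\Re D\le CL\log L$ there.*

(a) *For each $\delta>0$ there is $c>0$ such that $D(s)\ll L^{1-c}$ for $\sigma\ge\frac12+\delta$.*

(b) *If $\frac12<\kappa<a$, then $\mathcal P$ has a subsystem $\mathcal P^-$, with $O(x^\kappa)$ g-primes up to $x$, such that*
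$$D^-(s)=\phi_{\mathcal P^-}(s)-\frac1{s-\kappa}$$
*is analytic and $O(L^{1-c})$ for $\sigma>\frac12-\delta$, for some $c,\delta>0$.*

*Proof.* (a) We argue as in [12, Theorem 2.3], and may assume $\delta<1$. The function $D$ is bounded for $\sigma\ge2$. By the Borel–Carathéodory theorem, $D\ll L\log L$ on the disc with centre $3+it$ and radius $\frac52-\frac\delta2$. Now apply the three-circles theorem with radii $1$, $\frac52-\delta$ and $\frac52-\frac\delta2$.

(b) The Wiener–Ikehara theorem gives $\psi(x)\sim x^a/a$. Hence $\sum_{p\le x}p^{\kappa-a}$ tends to infinity and is $O(x^\kappa)$. Ignore the finitely many $p$ with $p^{\kappa-a}>\frac12$. Divide the rest into consecutive blocks, on each of which $\frac12<\sum p^{\kappa-a}\le1$. The members of the $j$th block are $\gg j^{1/\kappa}$.

From each block, independently, select at most one g-prime, choosing $p$ with probability $p^{\kappa-a}$. Let $\mathcal P^-$ consist of those selected. Apply Lemma 2.1(b) with $\frac\kappa2<\sigma_0<\frac12$. For some selection,
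$$\sum_{p\in\mathcal P^-}\frac{\log p}{p^s}-\sum_{p\in\mathcal P}\frac{\log p}{p^{s+a-\kappa}}$$
is analytic and $O(\sqrt L)$ in a half-plane $\sigma>\frac12-\delta$, where we may take $\delta<a-\kappa$. Including higher prime powers changes each sum by a bounded analytic function. Thus $D^-(s)=D(s+a-\kappa)+O(\sqrt L)$, and (a) applies. $\square$

## §3. Functional equation and zeros on the critical line

### 3.1 A criterion

**Theorem 3.1.** *Let $G$ be a gamma factor, let $\mathcal P$ have abscissa $a\in(\frac12,1]$, and let $0<\theta\le\frac16$ with $\theta<a-\frac12$. Suppose that $D(s)=\phi_{\mathcal P}(s)-\frac1{s-a}$ continues analytically to $\sigma>\frac12$, and that*
$$\Re D(s)\le\Re\frac{G'}G(s)-AL+O(1)\qquad(\sigma>\tfrac12)\tag{3.1}$$
*for some $A>4/\theta$. Then, for every sufficiently large $Q$, there is a continuum of Riemann systems of abscissa $a$ for $Q^sG(s)$, each obtained from $\mathcal P$ by adding and removing $O(x^{1/2+\theta})$ g-primes up to $x$. If $D$ is bounded on bounded subsets of $\sigma>\frac12$, their non-trivial zeros are simple.*

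*Conversely, every Riemann system for $G$ satisfies (3.1) with $A=0$.*

The idea is as follows. Inequality (3.1) supplies a positive density of zeros, whose distribution function must be rounded to an integer. We split the rounding error by frequency. The low frequencies are absorbed by moving the zeros, and the high frequencies by moving the g-primes. A fixed point makes the two adjustments agree exactly.

*Proof.* We begin with the converse. For a Riemann system, Hadamard's factorisation gives $\Re\,\xi'/\xi\ge0$ in $\sigma>\frac12$. Since
$$\frac{\xi'}\xi=\frac{G'}G+\frac1{s-1+a}-D,$$
inequality (3.1) holds with $A=0$.

For the main assertion, take $\eta$ and $\kappa$ as in (2.1), with $4/\eta<A$. Write $z=s-\frac12$. Let $\mathcal B$ be the set of real $h\in L^\infty(0,\infty)$ with $|h|\le\frac12$. In the weak-$*$ topology, $\mathcal B$ is convex, compact and metrisable.

*Step 1: splitting a rounding error.* Put
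$$U(\tau)=\eta^{-1}\log(\tau+T_0),\qquad k_\tau(u)=\max\{0,\min(u,\,2U(\tau)-u)\}.$$
Here $T_0$ is so large that $U(0)\ge2$ and $ue^{\eta u}\le\frac12e^{\theta u}$ for $u\ge U(0)$. For $h\in\mathcal B$ define
$$R_h(z)=2\int_0^\infty h(\tau)\int_0^\infty k_\tau(u)\sin(\tau u)\,e^{-zu}\,du\,d\tau,$$
$$y_h(u)=-2\int_0^\infty h(\tau)\,(u-k_\tau(u))\sin(\tau u)\,d\tau .$$

The function $u-k_\tau(u)$ lies between $0$ and $u$, has Lipschitz constant $2$ in $u$, and vanishes unless $\tau<e^{\eta u}-T_0$. Hence $y_h=0$ on $[0,U(0)]$, and
$$|y_h(u)|\le ue^{\eta u},\qquad|y_h'(u)|\le(2+u)e^{2\eta u}.$$
Thus $y_h\in\mathcal Y$.

The Laplace transform of $k_\tau$ is $\hat k_\tau(w)=(1-e^{-U(\tau)w})^2/w^2$. For $\Re w\ge0$ its modulus is at most $\min\{U(\tau)^2,4/|w|^2\}$. Twice the inner integral in $R_h$ equals $-i\big(\hat k_\tau(z-i\tau)-\hat k_\tau(z+i\tau)\big)$. It follows that $R_h$ is analytic for $\Re z>0$ and continuous for $\Re z\ge0$, where
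$$|R_h(z)|\le\frac12\int_{-\infty}^\infty\min\Big\{U(|\tau|)^2,\frac4{(\tau-t)^2}\Big\}\,d\tau\le4U(|t|+1).\tag{3.2}$$
For the last step, put $U=U(|t|+1)\ge2$. The integrand is at most $\min\{U^2,4/(\tau-t)^2\}$, as one sees by treating $|\tau-t|\le1$ and $|\tau-t|>1$ separately, and this function has integral $8U$.

Since $2\int_0^\infty u\sin(\tau u)e^{-zu}du=4z\tau/(z^2+\tau^2)^2$, Fubini's theorem gives
$$R_h(z)-\int_0^\infty y_h(u)e^{-zu}\,du=\int_0^\infty\frac{4z\tau\,h(\tau)}{(z^2+\tau^2)^2}\,d\tau\qquad(\Re z>\eta).\tag{3.3}$$

*Step 2: the system attached to $h$.* By (3.1), Lemma 2.3 applies to $\mathcal P$. Remove $\mathcal P^-$ from $\mathcal P$, and adjoin the system $\mathcal P_{y_h}$ of Lemma 2.2. Call the result $\mathcal P(h)$. It has abscissa $a$, and we put
$$\xi_h(s)=(s-a)(s-1+a)\,Q^sG(s)\,\zeta_{\mathcal P(h)}(s).$$
The two terms $1/(s-\kappa)$ cancel. So (3.3) gives, for $\sigma>1$,
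$$\frac{\xi_h'}{\xi_h}(s)=W_h(z)+\int_0^\infty\frac{4z\tau\,h(\tau)}{(z^2+\tau^2)^2}\,d\tau,\tag{3.4}$$
where
$$W_h(z)=\log Q+\frac{G'}G(s)+\frac1{s-1+a}-D(s)+D^-(s)-E_{y_h}(s)-R_h(z).$$
The function $W_h$ is analytic for $\Re z>0$ and real on the real axis. By (3.1), (3.2) and Lemmas 2.2 and 2.3, there is $c>0$ such that
$$\Re W_h(z)\ge\log Q+(A-4/\eta)L-O(L^{1-c}),$$
uniformly in $h$ and $Q$. Hence, for all large $Q$,
$$\Re W_h(z)\ge1\qquad(\Re z>0,\ h\in\mathcal B).\tag{3.5}$$

Also $W_h(x)=o(x)$ as $x\to+\infty$. The Herglotz representation of functions with positive real part [10, Ch. II] therefore takes the form
$$W_h(z)=\int_{[0,\infty)}\frac{2z}{z^2+\tau^2}\,d\Phi_h(\tau).\tag{3.6}$$
Here $\Phi_h$ is non-decreasing and right-continuous, with $\Phi_h(0-)=0$. At its points of continuity $\tau>0$,
$$\Phi_h(\tau)=\lim_{x\to0^+}\frac1\pi\int_0^\tau\Re W_h(x+it)\,dt.\tag{3.7}$$
By (3.5), $\Phi_h(\tau)-\tau/\pi$ is non-decreasing. In particular, $\Phi_h$ is strictly increasing.

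*Step 3: the fixed point.* Define $\mathcal T:\mathcal B\to\mathcal B$ by
$$\mathcal Th=\lfloor\Phi_h+\tfrac12\rfloor-\Phi_h .$$
We claim that $\mathcal T$ is continuous. Let $h_n\to h$ in $\mathcal B$. Then $y_{h_n}\to y_h$ pointwise, and $R_{h_n}\to R_h$ pointwise in $\Re z\ge0$, because each value is the integral of $h_n$ against a fixed $L^1$ function.

By Lemma 2.2 and (3.2), $W_{h_n}-W_h$ extends continuously to $\Re z\ge0$. It tends to zero there pointwise, and is bounded uniformly in $n$ on bounded sets. Thus (3.7) gives
$$\Phi_{h_n}(\tau)-\Phi_h(\tau)=\frac1\pi\int_0^\tau\Re(W_{h_n}-W_h)(it)\,dt\longrightarrow0 .$$
Hence $\mathcal Th_n(\tau)\to\mathcal Th(\tau)$ unless $\Phi_h(\tau)\in\frac12+\mathbb Z$. As $\Phi_h$ is strictly increasing, there are only countably many exceptions. The claim follows by dominated convergence.

By the Schauder–Tychonoff theorem, there is $h\in\mathcal B$ with $\mathcal Th=h$.

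*Step 4: the zeros.* For this $h$, let $Z=\lfloor\Phi_h+\frac12\rfloor$, and let $0\le\gamma_1\le\gamma_2\le\cdots$ be the jumps of $Z$, listed with multiplicity. Substitute $h=Z-\Phi_h$ in (3.4) and integrate by parts. By (3.6),
$$\frac{\xi_h'}{\xi_h}(s)=\int_{[0,\infty)}\frac{2z}{z^2+\tau^2}\,\big(d\Phi_h+d(Z-\Phi_h)\big)=\sum_n\frac{2z}{z^2+\gamma_n^2}.$$
Consequently
$$\xi_h(\tfrac12+z)=Cz^{2Z(0)}\prod_{\gamma_n>0}\Big(1+\frac{z^2}{\gamma_n^2}\Big),\qquad C\ne0.\tag{3.8}$$
This gives the analytic continuation, the functional equation and the location of the zeros.

Taking $z=1+it$ in (3.6), we obtain
$$\#\{n:t\le\gamma_n\le t+1\}\ll\Re W_h(1+it)\ll\Big|\frac{G'}G(\tfrac32+it)\Big|+\log(t+2).\tag{3.9}$$
Together with $\Phi_h(\tau)\ge\tau/\pi$, this shows that (3.8) has order one. So $\mathcal P(h)$ is a Riemann system.

If $D$ is bounded on bounded subsets of $\sigma>\frac12$, then so is $W_h$. By (3.7), $\Phi_h$ is then continuous and $\Phi_h(0)=0$. The numbers $\gamma_n=\Phi_h^{-1}(n-\frac12)$ are therefore positive and distinct.

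Finally, in Step 2 we may adjoin one more g-prime $q\in[2,3]$. This changes $W_h$ by $O(1)$, uniformly in $q$, so one threshold for $Q$ serves for all $q$. Each system has only finitely many g-primes in $[2,3]$, so we obtain a continuum of distinct systems. $\square$

### 3.2 Classical gamma factors

**Theorem 3.2.** *Let $\frac12<a<1$, and let $G$ be a classical gamma factor of degree*
$$d>\max\Big\{48,\ \frac{16}{2a-1}\Big\}.$$
*For every sufficiently large $Q$ there is a continuum of Riemann systems of abscissa $a$ for $Q^sG(s)$, all of whose non-trivial zeros are simple.*

*Proof.* Divide $[2,\infty)$ into consecutive intervals of mass one for the measure $x^{a-1}dx/\log x$. Choose one g-prime independently from each interval, according to that measure. The $j$th is $\gg j^{1/a}$, and
$$\mathbb E\sum_p\frac{\log p}{p^s}=\frac{2^{a-s}}{s-a}\qquad(\sigma>a).$$
Apply Lemma 2.1(b) with $\frac a2<\sigma_0<\frac12$. The higher prime powers converge absolutely for $\sigma>\frac a2$. We obtain a system for which $D(s)$ is analytic and $O(\sqrt L)$ in $\sigma\ge\frac12$.

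By (1.1), inequality (3.1) holds for every $A<d/2$. The hypothesis on $d$ allows a choice of $\theta$ in Theorem 3.1 with $4/\theta<d/2$. $\square$

*Remark.* (i) Fix $a\in(\frac23,1)$ and $n\ge49$. By Hermite's theorem, all but finitely many number fields of degree $n$ have sufficiently large discriminant. For each of these fields, the exact functional equation of its Dedekind zeta function is shared by Beurling zeta functions of abscissa $a$ that satisfy the Riemann Hypothesis.

(ii) In this construction $W_h=O(L)$, so $\gamma_{n+1}-\gamma_n\gg1/\log\gamma_n$ for large $n$. Thus an Euler product, a functional equation and the Riemann Hypothesis together do not force arbitrarily small normalised gaps between zeros.

### 3.3 Well-behaved systems

The next theorem covers all the systems of Case A in [12, §2.3].

**Theorem 3.3.** *Let $\mathcal P$ be an $[\alpha,\beta]$-system with $\beta<\alpha$, and let $\varepsilon>0$. For every classical gamma factor $G$ of sufficiently large degree, and then for every sufficiently large $Q$, one can add and remove $O(x^{\alpha+\varepsilon})$ g-primes up to $x$ so as to obtain a system $\mathcal P'$ for which*
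$$(s-1)(s-2\alpha+1)\,Q^s\,G\Big(\frac s{2\alpha}\Big)\zeta_{\mathcal P'}(s)$$
*is entire, is invariant under $s\mapsto2\alpha-s$, and has all its zeros on $\sigma=\alpha$.*

*Proof.* By [11], $\alpha\ge\frac12$. The system $\{p^{2\alpha}:p\in\mathcal P\}$ has abscissa $a=1/(2\alpha)\in(\frac12,1]$. Put
$$f(s)=(s-a)\zeta_{\mathcal P}(2\alpha s),$$
so that for this system $D=-f'/f$.

The estimate for $N(x)$ shows that $f$ is analytic and of polynomial growth in a half-plane $\sigma\ge\frac12-2\delta$, for some $\delta>0$. The estimate for $\psi(x)$ shows that $f$ has no zeros in $\sigma>\frac12$. Also $|f(3+it)|\gg1$. The local formula for a logarithmic derivative [15, Lemma 6.3] gives
$$\frac{f'}f(s)=\sum_{|\varrho-3-it|\le5/2+\delta}\frac1{s-\varrho}+O(L)\qquad(\tfrac12<\sigma\le3),$$
where $\varrho$ runs over the zeros of $f$. Every term has positive real part, so $\Re D\le CL$ for $\sigma>\frac12$.

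Take $\theta$ small, with $2\alpha\theta\le\varepsilon$. By (1.1), Theorem 3.1 applies whenever $d>2C+8/\theta$. Finally, raise the resulting g-primes to the power $1/(2\alpha)$ and rename $Q$. $\square$

## §4. Systems of positive density

### 4.1 Geometric progressions of g-primes

When $a=1$, the sampling in Theorem 3.2 fails, because the variance on the critical line is infinite. Instead we arrange the g-primes in geometric progressions of ratio $e^{1/\nu}$, where each integer $\nu$ is a small multiple of a different ordinary prime. Such a progression contributes much to $\phi(\frac12+it)$ only when $t/2\pi$ is near a multiple of $\nu$. Few progressions can do so at once, because
$$\sum_{r\mid n,\ r\text{ prime}}\log r\le\log|n|\qquad(n\in\mathbb Z,\ n\ne0).\tag{4.1}$$

**Proposition 4.1.** *There is a g-prime system of abscissa $1$ for which $\phi(s)-\frac1{s-1}$ continues analytically to $\sigma>\frac12$ and is $O(L\sqrt{\log L})$ there.*

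*Proof.* *Construction.* Let $r_j$ be the $j$th odd prime. Let $M_j$ be the least of $1,2,4,\dots$ with $\log r_j\le e^{M_j}$, and put $\nu_j=M_jr_j$.

Let $f(u)=(e^u-\frac12e^{u/2})/u$, and fix $v_0$ so large that $f(u)\asymp f'(u)\asymp e^u/u$ for $u\ge v_0$. Define $v_j$, and then $u_j\in(v_{j-1},v_j)$, by
$$f(v_j)-f(v_{j-1})=\nu_j,\qquad\nu_ju_j=\int_{v_{j-1}}^{v_j}uf'(u)\,du .$$
Chebyshev's estimates give $r_j\asymp j\log(j+1)$, whence $f(v_j)\asymp j\nu_j$. It follows that
$$v_j-v_{j-1}\ll\frac1j,\qquad e^{u_j}\asymp M_jr_j^2,\qquad B_j:=\nu_ju_je^{-u_j/2}\asymp\sqrt{M_j}\,\log r_j.\tag{4.2}$$

Take independent $\omega_j$, uniform on $[0,1]$. The g-primes are
$$p_{j,k}=\exp\Big(u_j+\frac{k+\omega_j}{\nu_j}\Big)\qquad(j\ge1,\ k\ge0).$$
There are $O(x)$ of them up to $x$. For $\sigma>1$,
$$P(s):=\sum_p\frac{\log p}{p^s}=\int_{v_0}^\infty\big(f(u)-f(v_0)+\Delta(u)\big)ue^{-su}\,du+\sum_jX_j(s),\tag{4.3}$$
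where
$$\Delta(u)=\sum_{u_j\le u}\nu_j-f(u)+f(v_0),\qquad X_j(s)=\sum_{k\ge0}\frac{\log p_{j,k}}{p_{j,k}^{\,s}}-\nu_j\int_{u_j}^\infty ue^{-su}\,du .$$
The $X_j$ are independent, analytic for $\sigma>0$, and of mean zero. We estimate the two error terms in (4.3) for $\frac12\le\sigma\le2$.

*The term involving $\Delta$.* On $[v_{j-1},v_j]$ the function $\Delta$ has integral zero, vanishes at both ends, and has total variation $2\nu_j$. Integration by parts and the vanishing of the integral give, respectively, the two bounds in
$$\int_{v_{j-1}}^{v_j}\Delta(u)ue^{-su}\,du\ll B_j\min\Big\{\frac1{|s|},\frac{|s|}{j^2}\Big\}.$$
The sum over $j$ converges locally uniformly. Splitting it at $j=|s|$ shows that it is $O(L\sqrt{\log L})$.

*A single progression.* Summing the geometric series,
$$X_j(s)=-\frac d{ds}\big(e^{-su_j}b_j(s)\big),\qquad b_j(s)=\frac{e^{-s\omega_j/\nu_j}}{1-e^{-s/\nu_j}}-\frac{\nu_j}s .$$
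Let $d_j(t)\le2\pi\nu_j$ be the distance from $t$ to the nearest *non-zero* multiple of $2\pi\nu_j$. For $\frac14\le\sigma\le3$ we have
$$b_j(s)\ll\frac{\nu_j}{1+d_j(t)}.$$
Indeed, if $|t|\le\pi\nu_j$ then $b_j(s)=O(1)$, since the pole at $0$ cancels. Otherwise $|1-e^{-s/\nu_j}|\gg(1+d_j(t))/\nu_j$. Cauchy's estimate gives the same bound for $b_j'$ in a smaller strip. Hence
$$X_j(s)\ll\frac{B_j\,e^{(1/2-\sigma)u_j}}{1+d_j(t)}\qquad(\tfrac38\le\sigma\le\tfrac52).\tag{4.4}$$

*The sum of the progressions.* Fix $s_0$ with $\frac12\le\Re s_0\le2$. Put $t_0=\Im s_0$, $L=L(s_0)$ and $d_j=d_j(t_0)$. We work on the disc $|s-s_0|<2/L$, whose radius is at most $\frac18$.

If $\nu_j>e^L$, then $d_j\gg\nu_j$. In that case (4.4) gives $X_j\ll u_je^{-3u_j/8}\ll j^{-2/3}$, and the squares of these bounds have sum $O(1)$.

If $\nu_j\le e^L$, then $u_j\ll L$ and $M_j\ll\log L$, so $X_j\ll B_j/(1+d_j)$ on the disc. Write $d_j=|t_0-2\pi n_j|$, where $n_j$ is a multiple of $M_jr_j$ and $0<|n_j|\le2e^L$. By (4.1), for each $n$,
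$$\sum_{j:\ n_j=n}\log r_j\ll L .$$
Call such an index $j$ *near* if $d_j\le e^{M_j}$, and *far* otherwise. We group the indices by the values $M=M_j$ and $n=n_j$. Here $M$ runs over powers of two up to $O(\log L)$.

The near indices contribute at most a constant times
$$\sum_M\sqrt M\,L\sum_{\substack{M\mid n\\|t_0-2\pi n|\le e^M}}\frac1{1+|t_0-2\pi n|}\ \ll\ \sum_M\sqrt M\,L\ \ll\ L\sqrt{\log L}.$$
For the far indices we use $\log r_j\le e^{M_j}$ to get
$$\sum_{j\text{ far}}\frac{B_j^2}{(1+d_j)^2}\ll\sum_MMe^ML\sum_{\substack{M\mid n\\|t_0-2\pi n|>e^M}}\frac1{|t_0-2\pi n|^2}\ \ll\ \sum_ML\ \ll\ L\log L .$$
Apply Lemma 2.1(a) to the far indices together with those having $\nu_j>e^L$, taking $V\ll L\log L$ and $x=4\sqrt L$. Outside an event of probability $20e^{-2L}$,
$$\sum_jX_j(s)\ll L\sqrt{\log L}\qquad(|s-s_0|\le1/L).\tag{4.5}$$

Cover the strip $\frac12\le\sigma\le2$ by such discs, using $O(L^2)$ of them per unit of height. Almost surely the series converges uniformly on each. By the Borel–Cantelli lemma, (4.5) almost surely fails on only finitely many. Fix such a choice of the $\omega_j$, and enlarge the constant to cover the exceptions.

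*Conclusion.* From (4.3),
$$P(s)=\frac1{s-1}-\frac1{2s-1}+O(L\sqrt{\log L})\qquad(\sigma>\tfrac12),$$
with an analytic error term. Now $\phi(s)=P(s)+P(2s)+\sum_{k\ge3}P(ks)$. The last sum is bounded, and the pole of $P(2s)$ at $s=\frac12$ cancels the term $-1/(2s-1)$. $\square$

### 4.2 The Riemann Hypothesis with positive density

For $c>0$ define
$$G_c(s)=\Gamma\Big(\frac s2\Big)\prod_{k=1}^\infty\frac{\Gamma(s+\mu_k)}{\Gamma(\mu_k)\,\mu_k^{\,s}},\qquad\mu_k=\exp\exp(ck^2).$$

**Theorem 4.2.** *For every sufficiently small $c>0$, and then for every sufficiently large $Q$, there is a continuum of g-prime systems with the following properties. Write $G(s)=Q^sG_c(s)$.*

(a) *The zeta function is analytic in $\mathbb C$ except for a simple pole at $s=1$, and*
$$G(s)\zeta(s)=G(1-s)\zeta(1-s).$$

(b) *Apart from trivial zeros on the negative real axis, every zero of $\zeta$ is simple and lies on $\sigma=\frac12$. The number of these with $|t|\le T$ is $O(T\log T\sqrt{\log\log T})$.*

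(c) *For some $\rho>0$ and all $\varepsilon>0$,*
$$\psi(x)=x+O(x^{1/2+\varepsilon}),\qquad N(x)=\rho x+O(x^{1/2+\varepsilon}).$$

(d) *$G$ is the Mellin transform of a positive, bounded, continuous, rapidly decreasing function $g$. With $r=\rho\,G(1)$,*
$$r+\sum_{n\in\mathcal N}g(nx)=\frac1x\Big(r+\sum_{n\in\mathcal N}g(n/x)\Big)\qquad(x>0).$$

*Proof.* On compact sets, the $k$th factor of the product is $1+O(1/\mu_k)$ for large $k$. So $1/G_c$ is entire. It has a simple zero at $0$, and its other zeros are negative reals.

For $\sigma\ge\frac12$, Stirling's formula gives
$$\frac{G_c'}{G_c}(s)=\frac12\log s+\sum_k\log\Big(1+\frac s{\mu_k}\Big)+O_c(1).$$
The terms with $\mu_k>|s|$ total $O_c(1)$. There are $c^{-1/2}\sqrt{\log L}+O_c(1)$ other terms. Each equals $L-\log\mu_k+O(1)$, and the sum of their $\log\mu_k$ is $O_c(L)$. Hence
$$\frac{G_c'}{G_c}(s)=c^{-1/2}L\sqrt{\log L}+O_c(L).$$
Thus $G_c$ is a gamma factor. For small $c$, the system of Proposition 4.1 satisfies (3.1) with $A=25$. Theorem 3.1, with $a=1$ and $\theta=\frac16$, gives (a) and (b); the count of zeros follows from (3.9).

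(c) By the converse part of Theorem 3.1, Lemma 2.3(a) applies to the new systems. So for $\sigma\ge\frac12+\delta$ and $|t|\ge1$ we have $\phi(s)\ll L^{1-c'}$ with $c'=c'(\delta)>0$. Integrating horizontally gives the same bound for $\log\zeta(s)$. Hence both $\phi$ and $\zeta$ are $O(|t|^\varepsilon)$ there.

Let $\rho$ be the residue of $\zeta$ at $1$. In
$$\int_x^{x+1}N(v)\,dv=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\zeta(s)\frac{(x+1)^{s+1}-x^{s+1}}{s(s+1)}\,ds,$$
move the contour to $\sigma=\frac12+\delta$. There the fraction is $O(x^\sigma\min\{|s|^{-1},x|s|^{-2}\})$, so the integral equals $\rho x+O(x^{1/2+\delta+\varepsilon})$. Since $N$ is non-decreasing, its estimate follows. The same argument with $\phi$ in place of $\zeta$ gives the estimate for $\psi$.

(d) Let $Y_k$ be independent gamma random variables with shape $\mu_k$ and mean $1$, so that
$$\mathbb E\,Y_k^s=\frac{\Gamma(s+\mu_k)}{\Gamma(\mu_k)\mu_k^{\,s}}.$$
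The mean and variance of $\log Y_k$ are $O(1/\mu_k)$. Hence $X=Q\prod Y_k$ converges almost surely to a positive limit. The partial products have bounded moments of every positive order, so $G(s)=\Gamma(s/2)\,\mathbb E X^s$ for $\sigma>0$. This is the Mellin transform of
$$g(x)=2\,\mathbb E\exp(-x^2/X^2),$$
which has the stated properties. (For other Mellin transforms of this probabilistic kind in the theory of $\xi$, see [3].)

By (3.8), $|\xi(\sigma+it)|\le|\xi(2+it)|$ for $-1\le\sigma\le2$, and the right side decays exponentially in $|t|$. We may therefore move the contour in
$$\sum_{n\in\mathcal N}g(nx)=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}G(s)\zeta(s)x^{-s}\,ds$$
to $\sigma=-1$. The poles at $1$ and $0$ contribute $r/x-r$. By (a), the remaining integral is $x^{-1}\sum_n g(n/x)$. $\square$

*Remark.* By the two halves of Theorem 3.1, a Riemann system of abscissa $1$ exists for some $Q^sG(s)$ with $G$ classical if and only if some system of abscissa $1$ has $\phi(s)-\frac1{s-1}$ analytic in $\sigma>\frac12$, with real part at most $CL$. Proposition 4.1 misses this by the factor $\sqrt{\log L}$. If one assumes the Riemann Hypothesis for the ordinary primes, they satisfy the bound $\frac12L+O(1)$. Theorem 3.1 then gives a continuum of such systems for every classical $G$ of degree $d>49$ and all large $Q$.
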